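\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The optimal exponent for the intersection of two critical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tail of the number of points shared by two independent critical percolation clusters. Assuming only the BK inequality and a two-point function bounded by the distance to the power $-\alpha$, with $3d/4\le\alpha<d$, we bound the probability of sharing $t$ points by $\exp(-ct^\gamma)$, where $\gamma=(3\alpha-2d)/(2\alpha-d)$. We prove a matching lower bound for Bernoulli percolation whenever the two-point estimate is sharp. On high dimensional lattices $\gamma=(d-6)/(d-4)$. This improves a theorem of Asselah and Schapira, and disproves their prediction that the exponent is the one of branching random walks.
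\\
MSC 2020 \emph{subject classifications.} 60K35, 60F10.
\end{abstract}

\section{Introduction}
Two independent simple random walks on $\mathbb Z^d$, $d\ge5$, share $t$ sites with a probability whose logarithm is of order $-t^{1-2/d}$. This is the outcome of the work of Khanin, Mazel, Shlosman and Sinai~\cite{KMSS}, van den Berg, Bolthausen and den Hollander~\cite{BBH}, and Asselah and Schapira~\cite{AS23}. In~\cite{AS}, Asselah and Schapira took up the same question for tree-like sets. They found the exponent $1-4/d$ for two critical branching random walks in dimension $d\ge9$, proved an upper bound with this exponent for two critical percolation clusters, and predicted that it is sharp. The prediction agrees with the close resemblance of the two models in high dimensions, for which see~\cite{BH,Sch}.

We show that the two models nevertheless have different exponents. For percolation the correct one is $(d-6)/(d-4)$, for every $d\ge8$ in which the two-point function has its mean-field order. The upper bound holds under the hypotheses of~\cite{AS}. The lower bound, a problem left open there, needs only independence of the edges and a two-sided estimate on the two-point function.

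\subsection{Main results: the tail of the intersection}
We keep the framework of~\cite{AS}. Throughout, $(V,d_V)$ is a countable metric space whose closed balls satisfy, for some real $d\ge1$ and $c_1,c_2>0$,
\begin{equation}\label{poly}
c_1r^d\le |B(x,r)|\le c_2r^d,\qquad x\in V,\ r\ge1 .
\end{equation}
Let $\cG$ be a random graph on $V$. We write $\cC(x)$ for the cluster of $x$, $\tau(x,y)=\PP(y\in\cC(x))$ for the two-point function, and $g_s(x,y)=(1+d_V(x,y))^{-s}$. The basic hypothesis is that for some $C>0$,
\begin{equation}\label{H}
\tau(x,y)\le C g_\alpha(x,y),\qquad x,y\in V. \tag{$\mathcal H_\alpha$}
\end{equation}
Fix $0\in V$, let $\cC_0=\cC(0)$, let $\widetilde\cC_0$ be an independent copy of $\cC_0$, and set
$$\cI=\cC_0\cap\widetilde\cC_0,\qquad \gamma=\frac{3\alpha-2d}{2\alpha-d}.$$

\begin{theorem}\label{thm.upper}
Let $\alpha\in[\frac{3d}4,d)$. If $\cG$ satisfies the BK inequality and~\eqref{H}, then for some $\kappa>0$,
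$$\EE\big[\exp(\kappa|\cI|^\gamma)\big]<\infty .$$
\end{theorem}

Theorem~1.1 of~\cite{AS} gives the exponent $\frac{2\alpha}d-1$ for $\alpha>\frac{3d}4$. Ours is strictly larger on this whole range, since
$$\gamma-\Big(\frac{2\alpha}d-1\Big)=\frac{(4\alpha-3d)(d-\alpha)}{d(2\alpha-d)} .$$
At $\alpha=\frac{3d}4$ we obtain $1/2$, in place of the exponent $1/3$ of~\cite{AS}.

For the lower bound we consider Bernoulli percolation, of any range. We say that $\cG$ satisfies $(\mathcal B_\alpha)$ if the edges $\{x,y\}$ are present independently, with probabilities $p_{xy}$, and for some $c,C>0$,
\begin{equation}\label{B}
\sup_{x}\sum_{y\ne x}\frac{p_{xy}}{1-p_{xy}}<\infty,\qquad c\,g_\alpha\le\tau\le Cg_\alpha . \tag{$\mathcal B_\alpha$}
\end{equation}

\begin{theorem}\label{thm.lower}
Let $\alpha\in[\frac{3d}4,d)$. If $\cG$ satisfies~\eqref{B}, there are $c,C>0$ such that for all large $t$,
$$\exp(-Ct^\gamma)\le\PP(|\cI|>t)\le\exp(-ct^\gamma).$$
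\end{theorem}

At criticality, \eqref{B} holds with $\alpha=d-2$ for nearest-neighbor percolation on $\mathbb Z^d$ with $d\ge11$~\cite{FH,Hara}, and for sufficiently spread-out percolation with $d>6$~\cite{HHS}. This gives the following.

\begin{corollary}
For critical bond percolation on $\mathbb Z^d$, either nearest-neighbor with $d\ge11$ or sufficiently spread-out with $d\ge8$, one has, as $t\to\infty$,
$$-\log\PP(|\cI|>t)\asymp t^{\frac{d-6}{d-4}}.$$
\end{corollary}

Other values of $\alpha$ arise in long-range percolation on $\mathbb Z^d$~\cite{CS,Hut25}, and every $\alpha\in(0,d)$ arises on the hierarchical lattice~\cite{Hut24}. So for no value of $\alpha$ can the exponent in Theorem~\ref{thm.upper} be increased. Our proof at $\alpha=3d/4$ also applies to branching random walks on $\mathbb Z^8$, and closes the gap between the exponents $1/3$ and $1/2$ in~\cite[Theorem~1.10]{AS}; see Remark~\ref{rem.BRW}.

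Here is a heuristic for the exponent when $\alpha=d-2$. A ball of radius $r$ contains about $r^{d-6}$ large clusters, each of volume $r^4$~\cite{Aiz}. Merging a positive fraction of them costs $\exp(-r^{d-6})$ and produces a set of density $r^{-2}$. Two such sets share $t=r^{d-4}$ points. A branching random walk can keep adding pieces of volume $r^4$ at the same unit price until it fills the ball. A percolation cluster cannot, because the supply of disjoint pieces runs out.

We do not identify the constant in front of $t^\gamma$, nor the optimal exponent for three or more clusters.

\subsection{The volume of a single cluster}
The shortage of disjoint pieces is expressed by a Gaussian bound. For a finite set $A\subset V$, let $\Sigma(A)=\sum_{x,y\in A}\tau(x,y)$.

\begin{theorem}\label{thm.gauss}
If $\cG$ satisfies the BK inequality, then for every finite nonempty $A\subset V$ and $t>0$,
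$$\PP(|\cC_0\cap A|>t)\le3\exp\Big(-\frac{t^2}{4\Sigma(A)}\Big).$$
Moreover $\Sigma(A)\le C|A|^{2-\alpha/d}$ under~\eqref{H} with $\alpha<d$.
\end{theorem}

When $\alpha=d-2$, a cluster thus covers half of a ball of radius $r$ with probability at most $3\exp(-cr^{d-2})$, whereas a branching random walk does so with probability at least $\exp(-Cr^{d-4})$~\cite[Proposition~8.2]{AS}.

Theorem~\ref{thm.gauss} comes from pairing points by edge-disjoint paths. The pairing lemma is folklore in graph theory, and the resulting bound has the form of Newman's Gaussian inequality for ferromagnets~\cite{New}. The idea of cutting a cluster into disjoint pieces before applying the BK inequality is at the root of Hutchcroft's universal tightness theorem~\cite{Hut21}. To prove Theorem~\ref{thm.upper} we sort the points of one cluster by local density, as in~\cite{AS23,AS}, and treat the dense parts with the Gaussian bound.

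Theorem~\ref{thm.lower} rests on the next result, which gives the price of the merging described above.

\begin{theorem}\label{thm.ball}
Let $\alpha\in(\frac{2d}3,d)$ and assume~\eqref{B}. There are $\lambda,c,C>0$ such that for all large $r$,
$$\exp(-Cr^{3\alpha-2d})\le\PP\big(|\cC_0\cap B(0,r)|\ge\lambda r^\alpha\big)\le\exp(-cr^{3\alpha-2d}).$$
\end{theorem}

The upper bound here is known~\cite[Corollary~1.4]{AS}. For the lower bound we use the exploration martingale of Aizenman, Kesten and Newman~\cite{AKN}, and pay entropy only for revealed edges, as do Dewan and Muirhead~\cite{DM}. We count pivotal edges by working in the complement of the cluster, in the spirit of Duminil-Copin and Tassion~\cite{DCT}; see also~\cite{Hut22}. What we add is a functional, mass minus energy, which grows at a definite rate until the density reaches $r^{\alpha-d}$. The merging of large clusters under sprinkling is studied by other methods in~\cite{GHL}.

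\subsection{Extension to incipient infinite clusters}
By an incipient infinite cluster (IIC) we mean the cluster of $0$ under any weak limit of the measures $\PP(\,\cdot\mid z_j\in\cC_0)$ with $d_V(0,z_j)\to\infty$. This includes the usual high dimensional IIC~\cite{HHH}. The next statement improves the intersection bound of~\cite[Theorem~1.3]{AS}.

\begin{theorem}\label{thm.IIC}
Let $\alpha\in(\frac{3d}4,d)$ and assume~\eqref{B}. The bounds of Theorem~\ref{thm.lower} hold for the intersection of two independent IICs.
\end{theorem}

\subsection{The case $\alpha<3d/4$}
A polynomial tail is conjectured in~\cite{AS} for this regime, and the exponent $4$ is given there for spread-out percolation on $\mathbb Z^7$.

\begin{theorem}\label{thm.poly}
Let $\alpha\in(\frac d2,\frac{3d}4)$ and $\theta=\frac{2(d-\alpha)}{3d-4\alpha}$.
\begin{itemize}
\item[(i)] Under the BK inequality and~\eqref{H}, $\PP(|\cI|>t)\le Ct^{-\theta}$ for $t\ge1$.
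\item[(ii)] Under~\eqref{B}, if $\alpha>\frac{2d}3$, then $\PP(|\cI|>t)\ge ct^{-\theta}$ for $t\ge1$.
\item[(iii)] Under~\eqref{B}, if the law of $\cG$ is invariant under a transitive group of isometries, then some moment of $|\cI|$ is infinite.
\end{itemize}
\end{theorem}

We do not determine the polynomial exponent when $\alpha\le2d/3$.

\subsection*{Plan of the paper}
Section~\ref{sec.prelim} collects estimates on Green's functions and tree diagrams. Section~\ref{sec.gauss} contains the Gaussian bound, and Section~\ref{sec.upper} the proof of Theorem~\ref{thm.upper}. Theorems~\ref{thm.ball} and~\ref{thm.lower} are proved in Sections~\ref{sec.ball} and~\ref{sec.lower}. The last two sections treat the IIC and the case $\alpha<3d/4$.

\section{Preliminaries}\label{sec.prelim}
From now on $\alpha\in(d/2,d)$, and
$$a=d-\alpha,\qquad \beta=2\alpha-d=d-2a,\qquad g=g_\alpha,\qquad\text{so that}\quad\gamma=\frac{d-3a}{d-2a}.$$
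We write $|x|=d_V(0,x)$ and $[x,y]=1+d_V(x,y)$. For $\varphi:V\to[0,\infty)$, let $\varphi(A)=\sum_{x\in A}\varphi(x)$ and $g_s*\varphi(x)=\sum_yg_s(x,y)\varphi(y)$. The constants $c,C>0$ may change from line to line.

\subsection{The BK and tree-graph inequalities}
For increasing events $E$ and $F$, let $E\circ F$ be the event that $\cG$ contains two finite edge-disjoint subgraphs whose presence implies $E$ and $F$ respectively. The BK inequality states that $\PP(E\circ F)\le\PP(E)\PP(F)$. It holds when the edges are independent~\cite{BK}. It implies the tree-graph inequality~\cite{AN}:
\begin{equation}\label{treegraph}
\PP(x_1,\dots,x_n\in\cC(z))\le\sum_{\mathfrak t}\ \sum_{y_1,\dots,y_{n-1}\in V}\ \prod_{\{u,v\}\text{ edge of }\mathfrak t}\tau(u,v).
\end{equation}
Here $\mathfrak t$ runs over the $(2n-3)!!\le2^nn!$ trees with leaves $z,x_1,\dots,x_n$ and with $n-1$ inner vertices of degree three, placed at $y_1,\dots,y_{n-1}$.

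\subsection{Estimates on Green's functions}
By~\eqref{poly}, for $R\ge1$ the sum of $g_s(x,\cdot)$ is at most $CR^{d-s}$ over $B(x,R)$ if $s<d$, and over its complement if $s>d$. We use this without further mention.

\begin{lemma}\label{lem.green}
The following bounds hold uniformly in the points and in $R\ge1$.
\begin{itemize}
\item[(i)] If $s,s'<d<s+s'$, then $\sum_yg_s(x,y)(R+d_V(y,z))^{-s'}\le C(R+d_V(x,z))^{d-s-s'}$.
\item[(ii)] If $s>d$, then $\sum_yg_s(x,y)g(y,z)\le Cg(x,z)$.
\item[(iii)] $\sum_yg(z,y)g(y,x_1)g(y,x_2)\le Cg_\beta(x_1,x_2)\big(g(z,x_1)+g(z,x_2)\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $D=R+d_V(x,z)$. The three regions $d_V(x,y)\le D/2$, $D/2<d_V(x,y)\le2D$ and $d_V(x,y)>2D$ each contribute at most $CD^{d-s-s'}$. For (ii), split according to whether $d_V(y,z)\ge d_V(x,z)/2$. For (iii), assume $D=d_V(z,x_1)\le d_V(z,x_2)$. Outside $B(z,D/2)$, use $g(z,y)\le Cg(z,x_1)$ and (i). The ball contributes at most $C(1+D)^ag(z,x_1)g(z,x_2)\le Cg(z,x_1)g_\beta(z,x_2)$, and $d_V(x_1,x_2)\le2d_V(z,x_2)$.
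\end{proof}

We also need the classical weak maximum principle.

\begin{lemma}\label{lem.max}
Let $\delta$ be a positive symmetric function on $V^2$ with $\delta(x,y)\le3(\delta(x,v)+\delta(v,y))$ for all $x,y,v$. Let $s>0$ and $\psi\ge0$. If $\sum_y\delta(v,y)^{-s}\psi(y)\le1$ for all $v$ in the support of $\psi$, then this sum is at most $6^s$ for all $v\in V$.
\end{lemma}
\begin{proof}
Given $v$, take points $y_j$ of the support such that $\delta(v,y_j)$ tends to the infimum of $\delta(v,\cdot)$ over the support. Then $\limsup_j\delta(y_j,y)\le6\delta(v,y)$ for each $y$ in the support, and Fatou's lemma concludes.
\end{proof}

\subsection{Two consequences of the tree-graph inequality}
Here we assume the BK inequality and~\eqref{H}. Case (a) of the first lemma is~\cite[Theorem~1.2]{AS}. Case (b) is not covered by it, since $g_\beta*g_{2a}(x,\cdot)$ is infinite.

\begin{lemma}\label{lem.exp}
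There is $\kappa>0$ such that $\EE[\exp(\kappa\varphi(\cC(z)))]\le2$ for all $z\in V$, whenever
$$\text{\rm(a)}\quad\|g_\beta*\varphi\|_\infty\le1,\qquad\text{or}\qquad\text{\rm(b)}\quad\varphi=g_{2a}(x,\cdot)\ \text{ for some }x\in V .$$
Moreover, every $\varphi\ge0$ satisfies $\EE[\varphi(\cC_0)^2]\le C\,(g*\varphi)(0)\,\|g_\beta*\varphi\|_\infty$.
\end{lemma}
\begin{proof}
Take $u=g*\varphi$ in case (a) and $u=g_a(x,\cdot)$ in case (b). Then
\begin{equation}\label{super}
u\le1,\qquad g*\varphi\le Cu,\qquad g*(u^2)\le Cu .
\end{equation}
In case (a) the last bound follows from Lemma~\ref{lem.green}(iii). In case (b) we have $u^2=\varphi$, and Lemma~\ref{lem.green}(i) applies. Multiply~\eqref{treegraph} by $\prod_i\varphi(x_i)$ and sum each tree from the leaves towards $z$, using~\eqref{super} at each step. This gives $\EE[\varphi(\cC(z))^n]\le C^nn!\,u(z)$, whence the exponential moment. The last claim is case (a) with $n=2$, by homogeneity.
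\end{proof}

For $z\in V^n$, let $\pi(z)=\PP(z_1,\dots,z_n\in\cC_0)$, so that $\PP(z\in\cI^n)=\pi(z)^2$. The next lemma uses a weak form of~\cite[Proposition~7.1]{AS}.

\begin{lemma}\label{lem.tree}
For $\sigma\in(0,2]$, $\Lambda\subset V$ and $n\ge1$,
$$\sum_{z\in\Lambda^n}\pi(z)^\sigma\le(Cn)^{3n}\Big(\sum_{x\in\Lambda}g(0,x)^\sigma\Big)\Big(\sup_{x\in\Lambda}\sum_{y\in\Lambda}g_\beta(x,y)^\sigma\Big)^{n-1}.$$
\end{lemma}
\begin{proof}
In~\eqref{treegraph}, sum over an inner vertex adjacent to two leaves $z_i,z_j$. By Lemma~\ref{lem.green}(iii), this produces a factor $Cg_\beta(z_i,z_j)$ and replaces the inner vertex by one of these two leaves. Repeating the operation gives
$$\pi(z)\le(Cn)^n\max_{T,\,i_0}\ g(0,z_{i_0})\prod_{\{i,j\}\in T}g_\beta(z_i,z_j),$$
where the maximum is over the $n^{n-1}$ trees $T$ on $\{1,\dots,n\}$ with a root $i_0$. Raise this to the power $\sigma$, bound the maximum by a sum, and sum each tree from its leaves.
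\end{proof}

\section{Proof of Theorem~\ref{thm.gauss}}\label{sec.gauss}
In this section we assume the BK inequality.

\begin{proposition}\label{prop.pair}
For $x_1,\dots,x_{2n}\in V$, not necessarily distinct,
$$\PP(x_1,\dots,x_{2n}\text{ lie in one cluster})\le\sum_{\mathfrak p}\prod_{\{i,j\}\in\mathfrak p}\tau(x_i,x_j),$$
where $\mathfrak p$ runs over the $(2n-1)!!\le n^n$ pairings of $\{1,\dots,2n\}$.
\end{proposition}
\begin{proof}
On this event, choose a pairing and paths in $\cG$ joining the pairs so that the total length is minimal. Suppose that two of the paths, say from $x_1$ to $x_2$ and from $x_3$ to $x_4$, share an edge. After reversing one of them if necessary, both cross it from $u$ to $v$. Joining instead $x_1$ to $x_3$ through $u$, and $x_2$ to $x_4$ through $v$, shortens the total length. So the paths are edge-disjoint, and the BK inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gauss}]
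The proposition gives $\EE[|\cC_0\cap A|^{2n}]\le(n\Sigma(A))^n$. Apply Markov's inequality with $n=\lfloor t^2/(4\Sigma(A))\rfloor$. For the last claim, split $\sum_{y\in A}g(x,y)$ at distance $|A|^{1/d}$ from $x$; both parts are at most $C|A|^{a/d}$.
\end{proof}

We shall need a variant that ignores short distances. Let
$$D_\ell(A)=\sup_{x\in V}|A\cap B(x,\ell)|,\qquad\Sigma_\ell(A)=\sum_{x,y\in A:\ d_V(x,y)>\ell}\tau(x,y).$$

\begin{lemma}\label{lem.trunc}
For every finite $A\subset V$, $\ell\ge1$ and integer $n\ge1$,
$$\PP\Big(|\cC_0\cap A|>4nD_\ell(A)+4\sqrt{n\Sigma_\ell(A)}\Big)\le e^{-n}.$$
\end{lemma}
\begin{proof}
We may assume $A\neq\emptyset$. Call $T$ the threshold. If $|\cC_0\cap A|>T$, choosing points one at a time shows that $\cC_0\cap A$ contains at least $(T-2nD_\ell(A))^{2n}\ge(T/2)^{2n}$ sequences of $2n$ points at mutual distances larger than $\ell$. By Proposition~\ref{prop.pair}, the expected number of such sequences is at most $(n\Sigma_\ell(A))^n$. So the probability is at most $(4n\Sigma_\ell(A)/T^2)^n\le4^{-n}$.
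\end{proof}

\section{Proof of Theorem~\ref{thm.upper}}\label{sec.upper}
The hypothesis reads $d\ge4a$. For large $r$, set
$$N=r^{d-3a},\qquad t=Nr^a=r^{d-2a},$$
so that $N=t^\gamma$. It suffices to prove that
\begin{equation}\label{goal}
\PP(|\cI|>Ct)\le C(\log r)\,e^{-N}.
\end{equation}
Call an event \emph{likely} if its complement has probability at most $C(\log r)e^{-N}$.

\subsection{Sparse sets, and the case $\alpha=3d/4$}
Let $R=e^{N/\beta}$. Since $\sum_{|x|>R}\tau(0,x)^2\le CR^{-\beta}$, the event $\{\cI\subset B(0,R)\}$ is likely. By Lemma~\ref{lem.exp}(b) and a union bound over $x$, for $C$ large it is likely that
\begin{equation}\label{hardy}
\sum_{y\in\cC_0}g_{2a}(x,y)\le CN\qquad\text{for all }x\in B(0,R).
\end{equation}

\begin{lemma}\label{lem.sparse}
Let $A\subset\cC_0\cap B(0,R)$ be a function of $\cC_0$. Suppose that whenever~\eqref{hardy} holds,
\begin{equation}\label{sparse}
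\sum_{y\in A\cap B(x,r)}g_\beta(x,y)\le Cr^a\qquad\text{for all }x\in A .
\end{equation}
Then for some constant $C'$, it is likely that $|\widetilde\cC_0\cap A|\le C't$.
\end{lemma}
\begin{proof}
For $d_V(x,y)>r$ we have $g_\beta(x,y)\le r^{4a-d}g_{2a}(x,y)$, and $Nr^{4a-d}=r^a$. So under~\eqref{hardy}, $g_\beta*\one_A\le Cr^a$ on $A$. By Lemma~\ref{lem.max}, the same holds on all of $V$ with a larger constant. Condition on $\cC_0$ and apply Lemma~\ref{lem.exp}(a) to $\widetilde\cC_0$ with $\varphi=cr^{-a}\one_A$.
\end{proof}

If $d=4a$, then $\beta=2a$ and $N=r^a$, so~\eqref{hardy} implies~\eqref{sparse} for $A=\cC_0\cap B(0,R)$. This proves~\eqref{goal} when $\alpha=3d/4$.

\begin{remark}\label{rem.BRW}
This argument used only~\eqref{H} and the exponential moments of Lemma~\ref{lem.exp}. Both hold, with $\alpha=d-2$, for the range of a critical branching random walk on $\mathbb Z^d$, $d\ge5$, with simple random walk steps and an offspring law having an exponential moment. The first is the usual bound on Green's function. For the second, let $f$ be the offspring generating function and $P$ the transition kernel. Let $1+v_j(z)$ be the expectation, for the process started at $z$, of the exponential of $\kappa$ times the sum of $\varphi$ over the particles of generation less than $j$. Then $v_0=0$ and $1+v_{j+1}=e^{\kappa\varphi}f(1+Pv_j)$. Hence, while $\kappa$ and $\|v_j\|_\infty$ are small,
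$$v_{j+1}\le Pv_j+C\kappa\varphi+C(Pv_j)^2 .$$
The function $u$ of~\eqref{super} satisfies $Pu\le Cu$. So if $v_i\le\sqrt\kappa\,u$ for all $i\le j$, iteration gives $v_{j+1}\le C\kappa\,g*(\varphi+u^2)\le\sqrt\kappa\,u$, for $\kappa$ small. This proves the exponential moments. Two independent ranges in $\mathbb Z^8$ therefore share more than $t$ sites with probability at most $C\exp(-c\sqrt t)$, which matches the lower bound in~\cite[Theorem~1.10]{AS}.
\end{remark}

\subsection{Localizing the intersection}
Assume from now on that $d>4a$, and let $k=\lfloor N/\log N\rfloor$. The next lemma makes a union bound over $k$ points of $\cI$ affordable.

\begin{lemma}\label{lem.local}
There is a deterministic set $\cZ\subset V^k$ such that $|\cZ|\le e^{CN}$ and $\PP(\cI^k\not\subset\cZ)\le e^{-N}$.
\end{lemma}
\begin{proof}
Since $2\beta>d$, we can fix $\sigma\in(d/\beta,2)$. Lemma~\ref{lem.tree} gives $\sum_{z\in V^k}\pi(z)^\sigma\le(Ck)^{3k}\le e^{C'N}$. Let $L=(C'+1)/(2-\sigma)$ and $\cZ=\{z:\pi(z)\ge e^{-LN}\}$. Then $|\cZ|\le e^{(\sigma L+C')N}$, and
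$$\PP(\cI^k\not\subset\cZ)\le\sum_{z\notin\cZ}\pi(z)^2\le e^{-(2-\sigma)LN+C'N}=e^{-N}.\qedhere$$
\end{proof}

Fix an integer $n\le CN$ such that $|\cZ|e^{-n}\le e^{-N}$.

\subsection{Thick points}
Below, $\ell$ and $s$ range over $\{1,2,4,\dots\}$. Define
$$R_\ell=k^{1/d}\ell,\qquad\rho_\ell=\sqrt N\,R_\ell^{-\alpha/2}=r^{-a}(r/R_\ell)^{\alpha/2}.$$
Let $\ell_*$ be the largest $\ell$ with $R_\ell\le r$, and let $\ell_0$ be the smallest $\ell$ with $\rho_\ell\ell^a\le1$. Since $\rho_\ell\ell^a=\rho_1\ell^{-(d-3a)/2}$, we have
$$\rho_1=r^{\frac{a(d-3a)}{2d}+o(1)},\qquad\ell_0=r^{\frac ad+o(1)},\qquad\ell_*=r^{\frac{3a}d+o(1)}.$$
In particular, for large $r$, we have $\rho_1\ge1$, $\ell_0<\ell_*$ and
\begin{equation}\label{l0}
\rho_{\ell_0}\ell_0^d\le\ell_0^\alpha\le r^a/\log r .
\end{equation}

For $z\in V^k$, let $B(z,\ell)=\bigcup_iB(z_i,\ell)$, a set of at most $c_2R_\ell^d$ points. As $\rho_\ell^2R_\ell^\alpha=N$, Theorem~\ref{thm.gauss} provides a constant $C_*\ge c_2$ such that
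$$\PP\big(|\cC_0\cap B(z,\ell)|>C_*\rho_\ell R_\ell^d\big)\le e^{-n}.$$
Say that $x$ is \emph{$\ell$-thick} if $|\cC_0\cap B(x,\ell)|>C_*\rho_\ell\ell^d$. No point is $1$-thick.

\begin{lemma}\label{lem.thick}
It is likely that for every $\ell\le\ell_*$ there is $z^\ell\in\cZ$ such that all $\ell$-thick points of $\cI$ lie in $B(z^\ell,2\ell)$.
\end{lemma}
\begin{proof}
It is likely that $\cI^k\subset\cZ$, and that $|\cC_0\cap B(z,\ell)|\le C_*\rho_\ell R_\ell^d$ for all $z\in\cZ$ and $\ell\le\ell_*$. Since $R_\ell^d=k\ell^d$, the set $\cI$ then cannot contain $k$ points that are $\ell$-thick and at mutual distances larger than $2\ell$. Take a maximal such family, and complete it to a $k$-tuple with copies of $0\in\cI$.
\end{proof}

If $A\subset\cC_0$ contains no $\ell$-thick point, then
\begin{equation}\label{cover}
|A\cap B(x,s)|\le C\rho_\ell s^d\qquad\text{for all }x\in V,\ s\ge\ell .
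\end{equation}
Indeed, by~\eqref{poly}, a maximal subset of $A\cap B(x,s)$ with mutual distances larger than $\ell$ has at most $C(s/\ell)^d$ points, and the balls of radius $\ell$ around them cover $A\cap B(x,s)$.

\subsection{Conclusion}
Let $A_*$ be the set of points of $\cC_0\cap B(0,R)$ that are not $\ell$-thick for any $\ell\le\ell_*$. For $z\in\cZ$ and $2\le\ell\le\ell_*$, let $A(z,\ell)$ be the set of points of $\cC_0\cap B(z,2\ell)$ that are not $s$-thick for any $s<\ell$. These sets depend only on $\cC_0$. Sorting the points of $\cI$ by the first scale at which they are thick, we see from Lemma~\ref{lem.thick} that it is likely that
\begin{equation}\label{decomp}
|\cI|\le|\widetilde\cC_0\cap A_*|+\sum_{2\le\ell\le\ell_*}\ \max_{z\in\cZ}|\widetilde\cC_0\cap A(z,\ell)| .
\end{equation}

Consider $A_*$ first. By~\eqref{cover}, for every $x$,
$$\sum_{y\in A_*\cap B(x,r)}g_\beta(x,y)\le C\sum_{\ell\le\ell_*}\rho_\ell\ell^{2a}+C\rho_{\ell_*}r^{2a}.$$
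The last term is at most $Cr^a$. In the sum, $\rho_\ell\ell^{2a}$ is monotone in $\ell$, and its extreme values $\rho_1$ and $\rho_{\ell_*}\ell_*^{2a}\le Cr^ak^{-2a/d}$ are both $o(r^a/\log r)$. Thus~\eqref{sparse} holds, and it is likely that $|\widetilde\cC_0\cap A_*|\le Ct$.

Now let $A=A(z,\ell)$. Applying~\eqref{cover} at the scale $\min(s,\ell/2)$ gives
\begin{equation}\label{layer}
|A\cap B(x,s)|\le C\rho_{\min(s,\ell)}\,s^d\quad\text{for all }x,s,\qquad\text{and}\qquad|A|\le Ck\rho_\ell\ell^d=C\rho_\ell R_\ell^d .
\end{equation}
If $\ell\le\ell_0$, then $|A|\le Ct/\log r$ by~\eqref{l0}, because $\rho_\ell\ell^d$ increases with $\ell$. If $\ell>\ell_0$, then $D_{\ell_0}(A)\le Cr^a/\log r$, and for every $x$,
$$\sum_{y\in A\setminus B(x,\ell_0)}g(x,y)\le C\sum_{\ell_0<s\le\ell}\rho_ss^a+C\sum_{s>\ell}\rho_\ell\,\frac{\min(s,R_\ell)^d}{s^{\alpha}}\le C(1+\rho_\ell R_\ell^a).$$
Since $\rho_\ell R_\ell^a=(r/R_\ell)^{(d-3a)/2}\ge1$, we get from~\eqref{layer} that
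$$\Sigma_{\ell_0}(A)\le C\rho_\ell^2R_\ell^{d+a}=CNR_\ell^{2a}.$$
Apply Lemma~\ref{lem.trunc} to $\widetilde\cC_0$, conditionally on $\cC_0$. In both cases, with probability at least $1-e^{-n}$,
$$|\widetilde\cC_0\cap A(z,\ell)|\le C\Big(\frac t{\log r}+NR_\ell^a\Big).$$
By the choice of $n$, it is likely that this holds for all $z\in\cZ$ and $2\le\ell\le\ell_*$ at once. There are at most $C\log r$ scales, and $\sum_{\ell\le\ell_*}NR_\ell^a\le CNr^a=Ct$. So~\eqref{decomp} yields~\eqref{goal}.\hfill$\square$

\section{Proof of Theorem~\ref{thm.ball}}\label{sec.ball}
We assume~\eqref{B}, and write $q_{xy}=p_{xy}/(1-p_{xy})$ and $Q=\sup_x\sum_yq_{xy}$. The proof compares two estimates on the correlation between a function of $\cC_0$ and the exploration martingale: a lower one from counting pivotal edges, and an upper one from entropy. The condition $\alpha>2d/3$ is used only from Lemma~\ref{lem.energy} on.

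\subsection{Mass and energy}
Fix $r\ge1$, and let $\br x=1+|x|/r$ and $w(x)=\br x^{-\alpha}$. The \emph{mass} and the \emph{energy} of $K\subset V$ are
$$m(K)=\sum_{x\in K}w(x)^2,\qquad\cE(K)=\sum_{x,y\in K}w(x)g(x,y)w(y).$$
Inside probabilities and expectations, functions of a set are evaluated at $\cC_0$. Note that $m(V)\le Cr^d$ and $\EE[m]\asymp r^a$. Also $\EE[w(\cC_0)]<\infty$, so we only consider sets $K\ni0$ with $w(K)<\infty$. For these, $1\le m(K)\le\cE(K)<\infty$.

\begin{lemma}\label{lem.w}
The following hold uniformly in $r\ge1$.
\begin{itemize}
\item[(i)] $g(x,y)\ge r^{-\alpha}w(x)w(y)$. In particular $\cE\ge r^{-\alpha}m^2$.
\item[(ii)] The function $\delta(x,y)=[x,y]/(\br x\br y)$ satisfies the hypothesis of Lemma~\ref{lem.max}.
\item[(iii)] $g(z,x)w(x)\le Cw(z)\big(g(z,x)+g(0,x)\big)$.
\item[(iv)] For each $\eta>0$ there is $C_\eta$ such that
$$H(v,y):=\sum_xg(v,x)w(x)g(x,y)\le r^a\big(\eta\,g(v,y)+C_\eta r^{-\alpha}w(v)w(y)\big).$$
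\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from $[x,y]\le r\br x\br y$.

For (ii), we may assume $[x,v]\le[v,y]$, so that $[x,y]\le2[v,y]$. Using $\br v\le\br x+[x,v]/r$ and $[x,y]\le r(\br x+\br y)$, we get
$$[x,y]\br v\le2[v,y]\br x+[x,v](\br x+\br y)\le3[v,y]\br x+[x,v]\br y .$$
Now divide by $\br x\br y\br v$.

Part (iii) is clear if $\br x\ge\br z/2$. Otherwise $d_V(z,x)\ge r\br z/2$, so that $g(z,x)\le Cr^{-\alpha}w(z)$, while $r^{-\alpha}w(x)\le g(0,x)$.

For (iv), Lemma~\ref{lem.green}(i) gives $g*w(v)\le Cr^a\br v^{-\beta}$. Since $g(v,x)g(x,y)\le Cg(v,y)(g(v,x)+g(x,y))$, it follows that
$$H(v,y)\le Cr^ag(v,y)\big(\br v^{-\beta}+\br y^{-\beta}\big).$$
Fix $L\ge1$. If $\br v,\br y\ge L$, this is at most $CL^{-\beta}r^ag(v,y)$. If $[v,y]\le r/L$, then $H(v,y)\le Cg_\beta(v,y)\le CL^{-a}r^ag(v,y)$. In the remaining case, say $\br v<L$ and $[v,y]>r/L$, we have $\br v\br y\le2L^3[v,y]/r$. Hence $g(v,y)\le(2L^3)^\alpha r^{-\alpha}w(v)w(y)$. It remains to take $L$ large in terms of $\eta$.
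\end{proof}

\subsection{The exploration martingale}
Let $\omega_{vu}$ be the indicator that $\{v,u\}$ is an edge of $\cG$. Explore $\cC_0$ in breadth-first order, breaking ties by a fixed enumeration of $V$. When a vertex $v$ is treated, reveal $\omega_{vu}$ for all vertices $u\ne v$ not yet treated. Degrees are almost surely finite, so every vertex of $\cC_0$ is eventually treated. Let $E_{vu}$ be the event that $\omega_{vu}$ is revealed while treating $v$. This event does not depend on $\omega_{vu}$. Set
$$\cM=\sum_{v,u}w(v)\,\one_{E_{vu}}\,\frac{\omega_{vu}-p_{vu}}{1-p_{vu}} .$$
The series converges absolutely in $L^1$, because $\EE[w(\cC_0)]<\infty$.

For $S\subset V$, let $\cC_S(u)$ and $\tau_S$ be the cluster of $u$ and the two-point function in the subgraph induced by $S$. For a bounded measurable function $F$ of subsets of $V$, define, with $S=V\setminus K$,
$$\cL F(K)=\sum_{v\in K}\sum_{u\in S}w(v)\,q_{vu}\,\EE\big[F(K\cup\cC_S(u))-F(K)\big].$$

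\begin{lemma}\label{lem.mart}
For every such $F$ and every $\varepsilon\in[0,1]$,
$$\EE[F\cM]=\EE[\cL F],\qquad\EE[\cM^2]\le Q\,\EE[m],\qquad\EE\big[e^{\varepsilon\cM-Q\varepsilon^2m}\big]\le1 .$$
\end{lemma}
\begin{proof}
Let $F^+$ and $F^-$ be the values of $F(\cC_0)$ when $\omega_{vu}$ is set to $1$ and to $0$. Averaging over $\omega_{vu}$, we find
$$\EE\Big[F\,\one_{E_{vu}}\frac{\omega_{vu}-p_{vu}}{1-p_{vu}}\Big]=p_{vu}\,\EE\big[\one_{E_{vu}}(F^+-F^-)\big]=q_{vu}\,\EE\big[\one_{E_{vu}}\one_{\{\omega_{vu}=0\}}(F^+-F^-)\big].$$
The last integrand equals $F(\cC_0\cup\cC(u))-F(\cC_0)$ if $v\in\cC_0$ and $u\notin\cC_0$, and vanishes otherwise. Given $\cC_0$, the edges with both ends outside $\cC_0$ keep their original law. Summing over $v$ and $u$ proves the first identity.

The variable $Y=(\omega_{vu}-p_{vu})/(1-p_{vu})$ is centered, is at most $1$, and has variance $q_{vu}$. As $e^x\le1+x+x^2$ for $x\le1$, we have $\EE[e^{sY}]\le e^{s^2q_{vu}}$ for $s\in[0,1]$. Let $\xi$ be the increment of $\cM$ when $v$ is treated. Given the past, $\xi$ is centered, has variance at most $Qw(v)^2$, and satisfies $\EE[e^{\varepsilon\xi}]\le e^{Q\varepsilon^2w(v)^2}$. The other two claims follow by summing over the steps and using Fatou's lemma.
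\end{proof}

\subsection{Growth of the mass and of the energy}
Fix a deterministic set $K$, and let $S=V\setminus K$. For $x\in S$ and $v\in K$, put $\mu_x(v)=\sum_{u\in S}\tau_S(x,u)q_{uv}$. Then
\begin{equation}\label{Lm}
\cL m(K)=\sum_{x\in S}w(x)^2\sum_{v\in K}\mu_x(v)w(v).
\end{equation}

\begin{lemma}\label{lem.mass}
There is $c_0>0$ such that $\cL m(K)\ge c_0r^a\,m(K)^2/\cE(K)$ whenever $m(K)\le c_0r^d$.
\end{lemma}
\begin{proof}
Write $m=m(K)$ and $\cE=\cE(K)$. Let $K'$ be the set of $y\in K$ such that $g*(w\one_K)(y)\le2w(y)\cE/m$. By Markov's inequality, $m(K')\ge m/2$. Apply Lemma~\ref{lem.max} with $\delta$ as in Lemma~\ref{lem.w}(ii), $s=\alpha$, and $\psi$ proportional to $w^2\one_{K'}$. It gives
$$\sum_{y\in K'}g(v,y)w(y)\le C\,\frac\cE m\,w(v)\qquad\text{for all }v\in V .$$
Let $x\in S$ and $y\in K$. Cutting a path from $x$ to $y$ at its first edge entering $K$, the BK inequality gives $\tau(x,y)\le\sum_{v\in K}\mu_x(v)\tau(v,y)$. Combining this with the lower bound on $\tau$ and Lemma~\ref{lem.w}(i),
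$$c\,r^{-\alpha}w(x)\,m\le\sum_{y\in K'}\tau(x,y)w(y)\le C\,\frac\cE m\sum_{v\in K}\mu_x(v)w(v).$$
Insert this in~\eqref{Lm}, and note that $\sum_{x\in S}w(x)^3\ge cr^d-m$.
\end{proof}

Assume now that $\alpha>2d/3$, that is $\alpha+\beta>d$. Then $\cE(V)\le Cr^a\sum_x\br x^{-\alpha-\beta}<\infty$, so $\cE$ is a bounded function.

\begin{lemma}\label{lem.energy}
There is $C_1$ such that $\EE[\cE]\le C_1\EE[m]$. Moreover, for each $\eta>0$ there is $C_\eta$ such that
$$\cL\cE(K)\le C_1\cL m(K)+r^a\big(\eta\,\cE(K)+C_\eta r^{-\alpha}m(K)^2\big).$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.green}(i), the triangle $\sum_{x,y}g(z_1,x)g(x,y)g(y,z_2)$ is bounded uniformly in $z_1,z_2$. So Lemma~\ref{lem.w}(iii) yields
$$\sum_{x,y}\tau(z,x)w(x)g(x,y)w(y)\tau(y,z)\le C_1w(z)^2 .$$
For any $S\subset V$ and $u\in S$, the BK inequality gives $\PP(x,y\in\cC_S(u))\le\sum_{z\in S}\tau_S(u,z)\tau(z,x)\tau(z,y)$. Hence
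$$\EE[\cE(\cC_S(u))]\le C_1\EE[m(\cC_S(u))].$$
The choice $S=V$, $u=0$ proves the first claim. With $S=V\setminus K$, expanding $\cE(K\cup\cC_S(u))$ gives
$$\cL\cE(K)\le C_1\cL m(K)+2\sum_{v,y\in K}w(v)w(y)\sum_{x\in S}\mu_x(v)w(x)g(x,y).$$
It remains to check that $\mu_x(v)\le Cg(v,x)$, since Lemma~\ref{lem.w}(iv) then concludes. Let $W=\sum_{u\in\cC_S(x)}q_{uv}$, so that $W\le Q$ and $\EE[W]=\mu_x(v)$. Given $\cC_S(x)$, an edge joins $v$ to this set with probability
$$1-\prod_{u\in\cC_S(x)}(1+q_{uv})^{-1}\ge\frac W{1+W}\ge\frac W{1+Q}.$$
Thus $\mu_x(v)\le(1+Q)\tau(x,v)$.
\end{proof}

\subsection{Conclusion}
Let $N=r^{d-3a}=r^{3\alpha-2d}$, with $r$ large.

\begin{proposition}\label{prop.mass}
There are $\lambda_0,C>0$ such that $\PP(m>\lambda_0r^\alpha)\ge e^{-CN}$ for all large $r$.
\end{proposition}
\begin{proof}
Consider $\Phi=2C_1m-\cE$. On $\{\Phi>0\}$ we have $r^{-\alpha}m^2\le\cE<2C_1m$. So there, both $m$ and $\Phi$ are at most $Cr^\alpha$, and Lemma~\ref{lem.mass} applies. Together with Lemma~\ref{lem.energy}, it gives on $\{\Phi>0\}$
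$$\cL\Phi\ge r^am\Big(\frac{c_0}2-2C_1\eta-C_\eta r^{-\alpha}m\Big).$$
Take $\eta=c_0/(8C_1)$, $\lambda_0=c_0/(8C_\eta)$ and $c_3=c_0/8$. Then
\begin{equation}\label{drift}
\cL\Phi\ge c_3r^am-Cr^d\,\one_{\{m>\lambda_0r^\alpha\}}\qquad\text{on }\{\Phi>0\}.
\end{equation}

For $h\in(0,1]$, let $G=e^{h\Phi_+}$ and $X=\EE[Gm;\Phi>0]$. Note that $1\le G\le e^{Chr^\alpha}$. Since $\EE[m;\Phi\le0]\le\EE[\cE]/(2C_1)\le\EE[m]/2$, we have
\begin{equation}\label{X}
X\ge\EE[m]/2\ge1/2,\qquad\EE[Gm]=X+\EE[m;\Phi\le0]\le2X .
\end{equation}
As $G$ is a convex function of $\Phi$, one has $\cL G\ge hG\,\one_{\{\Phi>0\}}\cL\Phi$. By Lemma~\ref{lem.mart} and~\eqref{drift},
\begin{equation}\label{cov1}
\EE[G\cM]\ge h\Big(c_3r^aX-Cr^de^{Chr^\alpha}\,\PP(m>\lambda_0r^\alpha)\Big).
\end{equation}

In the other direction, use Young's inequality $GY\le G\log G-G+e^Y$ with $Y=\sqrt h\,\cM-Qhm$. Since $\EE[e^Y]\le1\le\EE[G]$, it gives
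$$\sqrt h\,\EE[G\cM]\le Qh\,\EE[Gm]+h\,\EE[G\Phi_+].$$
By~\eqref{X} and $\Phi\le2C_1m$, we obtain, with $C_2=2Q+2C_1$,
\begin{equation}\label{cov2}
\EE[G\cM]\le C_2\sqrt h\,X .
\end{equation}

Choose $\sqrt h=2C_2/(c_3r^a)$. Then the right side of~\eqref{cov2} equals $hc_3r^aX/2$, and $hr^\alpha\le CN$. Comparing with~\eqref{cov1},
$$Cr^de^{CN}\,\PP(m>\lambda_0r^\alpha)\ge c_3r^aX/2\ge c_3/4 .$$
The factor $r^d$ is absorbed in the exponential, since $d>3a$.
\end{proof}

We now remove the weight. For $L\ge1$, let $\varphi_L=w^2\one_{V\setminus B(0,Lr)}$. Then $\varphi_L\le L^{-2\alpha}$ and $\varphi_L(V)\le CL^{-2\alpha}(Lr)^d$. Splitting the convolution at distance $Lr$, we get
\begin{equation}\label{far}
\|g_\beta*\varphi_L\|_\infty\le CL^{-2\alpha}(Lr)^{2a}=CL^{-2\beta}r^{2a}.
\end{equation}
By Lemma~\ref{lem.exp}(a), $\PP(\varphi_L(\cC_0)>\lambda_0r^\alpha/2)\le2\exp(-cL^{2\beta}N)$. For a large fixed $L$, this is less than half of the lower bound in Proposition~\ref{prop.mass}. Since $m\le|\cC_0\cap B(0,Lr)|+\varphi_L(\cC_0)$, we conclude that
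$$\PP\big(|\cC_0\cap B(0,Lr)|\ge\lambda_0r^\alpha/2\big)\ge\tfrac12e^{-CN}.$$
Replacing $r$ by $r/L$ gives the lower bound of Theorem~\ref{thm.ball}. The upper bound is Lemma~\ref{lem.exp}(a) with $\varphi=cr^{-2a}\one_{B(0,r)}$.\hfill$\square$

\section{Proof of Theorem~\ref{thm.lower}}\label{sec.lower}
The upper bound is Theorem~\ref{thm.upper}. For the lower bound, recall that $\EE[|\cI|^n]=\sum_{z\in V^n}\pi(z)^2$. So the Cauchy--Schwarz inequality gives, for any $\varphi\ge0$,
\begin{equation}\label{CS}
\EE[\varphi(\cC_0)^n]^2\le\Big(\sum_x\varphi(x)^2\Big)^n\,\EE[|\cI|^n].
\end{equation}
Let $n$ be a large integer, define $r$ by $r^{d-3a}=n$, and take $\varphi=\one_{B(0,r)}$. By Theorem~\ref{thm.ball},
$$\EE[|\cI|^n]\ge(c_2r^d)^{-n}(\lambda r^\alpha)^{2n}e^{-2Cn}\ge(cr^{d-2a})^n=(cn^{1/\gamma})^n .$$
On the other hand, Theorem~\ref{thm.upper} implies $\EE[|\cI|^{2n}]\le(Cn^{1/\gamma})^{2n}$. The Paley--Zygmund inequality, applied to $|\cI|^n$, yields
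$$\PP\big(|\cI|\ge\tfrac c2n^{1/\gamma}\big)\ge\tfrac14(c/C)^{2n}.$$
It remains to take $n$ equal to a large multiple of $\lceil t^\gamma\rceil$.\hfill$\square$

\section{Proof of Theorem~\ref{thm.IIC}}
Let $\PP_\infty$ be the limiting measure, and let $\cI_\infty$ be the intersection of two independent IICs. By Harris' inequality $\PP_\infty$ stochastically dominates $\PP$, so the lower bound follows from Theorem~\ref{thm.lower}.

For the upper bound, let $R\ge1$, and let $E$ be an event whose indicator is an increasing function of the set $\cC_0\cap B(0,R)$. We claim that
\begin{equation}\label{compare}
\PP_\infty(E)\le CR^{2d}\,\PP(E)^{1/3}.
\end{equation}
Suppose that $E$ holds and $z\in\cC_0$. Take a finite tree in $\cG$ that contains $\cC_0\cap B(0,R)$ and has all its leaves in this set. Follow a path from $z$ up to its first vertex $y$ in the tree. Then $(E\cap F_y)\circ\{y\leftrightarrow z\}$ occurs, where
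$$F_y=\bigcup_{x\in B(0,R)}\{0\leftrightarrow y\}\circ\{y\leftrightarrow x\}.$$
We have $\PP(F_y)\le CR^{d+\alpha}g(0,y)^2$ and $\PP(E\cap F_y)\le\PP(E)^{1/3}\PP(F_y)^{2/3}$. Since $4\alpha/3>d$, Lemma~\ref{lem.green}(ii) gives
$$\PP(E,\ z\in\cC_0)\le CR^{2d}\,\PP(E)^{1/3}\sum_yg_{4\alpha/3}(0,y)g(y,z)\le CR^{2d}\,\PP(E)^{1/3}\tau(0,z).$$
As $E$ is open in the product topology, \eqref{compare} follows by taking the limit.

Apply~\eqref{compare} to each of the two clusters in turn, using Jensen's inequality. This gives
$$\PP\big(|\cI_\infty\cap B(0,R)|>t\big)\le CR^{3d}\,\PP(|\cI|>t)^{1/9}.$$
Furthermore, \eqref{treegraph} and Lemma~\ref{lem.green}(iii) show that $\PP_\infty(x\in\cC_0)\le Cg_\beta(0,x)$. Hence $\PP(\cI_\infty\not\subset B(0,R))\le CR^{d-2\beta}$, where $d-2\beta<0$. We conclude from Theorem~\ref{thm.upper} by choosing $R=\exp(\varepsilon t^\gamma)$ with $\varepsilon$ small.\hfill$\square$

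\section{Proof of Theorem~\ref{thm.poly}}
Here $d<4a$. For $r\ge1$ let $t=r^{4a-d}$, so that $t^{-\theta}=r^{-2a}$.

\subsection{Upper bound}
For $L\ge2$, let $\Lambda=B(0,Lr)\setminus B(0,r/L)$ and $J=|\cI\cap\Lambda|$. Lemma~\ref{lem.tree} with $\sigma=2$ gives
\begin{equation}\label{annulus}
\EE[J^n]\le C_{n,L}\,r^{d-2\alpha}\,r^{(n-1)(d-2\beta)}=C_{n,L}\,t^nr^{-2a}.
\end{equation}
Fix $n>\theta$, so that the right side is a positive power of $r$. Summing over dyadic annuli with Minkowski's inequality gives $\EE[|\cI\cap B(0,r)|^n]\le Ct^nr^{-2a}$. Also $\EE[|\cI\setminus B(0,r)|]\le Cr^{d-2\alpha}=Ctr^{-2a}$. Part (i) follows from Markov's inequality.

\subsection{Lower bounds}
Assume~\eqref{B}, and use the notation of Section~\ref{sec.ball}. We first show that
\begin{equation}\label{second}
\EE[m^2]\ge c\,r^{5a}/\EE[\cE]^2 .
\end{equation}
Recall that $\EE[\cE]\ge\EE[m]\asymp r^a$. If $\EE[m;m>c_0r^d]\ge\EE[m]/2$, then $\EE[m^2]\ge cr^{d+a}\ge cr^{3a}$, which suffices. Otherwise, Lemmas~\ref{lem.mart} and~\ref{lem.mass} and the Cauchy--Schwarz inequality give
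$$\sqrt{Q\,\EE[m]\,\EE[m^2]}\ge\EE[m\cM]=\EE[\cL m]\ge c_0r^a\,\EE\Big[\frac{m^2}\cE;\,m\le c_0r^d\Big]\ge c_0r^a\,\frac{\EE[m]^2}{4\,\EE[\cE]},$$
and~\eqref{second} follows again.

For (ii), Lemma~\ref{lem.energy} and~\eqref{second} give $\EE[m^2]\ge cr^{3a}$. Let $r\ge L$ and $\varphi=w^2\one_{V\setminus\Lambda}$. By~\eqref{far} and the last claim of Lemma~\ref{lem.exp},
$$\EE[\varphi(\cC_0)^2]\le C(L^{-2\beta}+L^{-2a})\,r^{3a}.$$
Since $m\le|\cC_0\cap\Lambda|+\varphi(\cC_0)$, we can fix $L$ so that $\EE[|\cC_0\cap\Lambda|^2]\ge cr^{3a}$. By the Cauchy--Schwarz inequality,
$$\EE[J^2]\ge|\Lambda|^{-2}\,\EE[|\cC_0\cap\Lambda|^2]^2\ge cr^{6a-2d}=ct^2r^{-2a}.$$
By~\eqref{annulus} with $n=1$, the event $\{J\le\varepsilon t\}$ contributes at most half of this if $\varepsilon$ is small. Then~\eqref{annulus} with $n=4$ yields
$$\PP(J>\varepsilon t)\ge\frac{\EE[J^2;J>\varepsilon t]^2}{\EE[J^4]}\ge cr^{-2a},$$
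which proves (ii).

For (iii), suppose that all moments of $|\cI|$ are finite. Let $U_x=\sum_{y\in\cC(x)}g(x,y)$, whose law does not depend on $x$. Applying~\eqref{CS} with $\varphi=g(0,\cdot)$ and with $\varphi=w^2$ shows that $\|U_x\|_{L^n}\le C_n$ and $\|m\|_{L^n}\le C_nr^{d/2}$ for every $n$. By $2w(x)w(y)\le w(x)^2+w(y)^2$ and H\"older's inequality,
$$\EE[\cE]\le\sum_xw(x)^2\,\EE[U_x;\,x\in\cC_0]\le C_n\sum_xw(x)^2\tau(0,x)^{1-1/n}\le C_nr^{a+\alpha/n}.$$
Together with~\eqref{second} and H\"older's inequality again, this gives
$$c_nr^{3a-2\alpha/n}\le\EE[m^2]\le\EE[m]^{1-1/n}\,\EE[m^{n+1}]^{1/n}\le C_nr^{a+\frac d2(1+\frac1n)}.$$
Since $2a>d/2$, we reach a contradiction by fixing $n$ large and letting $r\to\infty$.\hfill$\square$

\end{document}
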